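\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=cyan,linkcolor=blue]{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Sharp length-projection bounds]{Sharp length-projection bounds for hyperbolic 3-manifolds diffeomorphic to $S\times\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a hyperbolic 3-manifold diffeomorphic to $S\times\R$, with end invariants $\nu^-,\nu^+$, and let $Y\subset S$ be a non-annular subsurface. We prove that $d_Y(\nu^-,\nu^+)$ is at most a universal constant times $|\chi(Y)|/\ell_Q(\partial Y)+\log|\chi(S)|/\log|2\chi(Y)|$, and that both terms are optimal. This lowers the exponents $345$ and $248$ in Viaggi's effective version of a theorem of Minsky to $1$, and it applies even when $\partial Y$ is long. The main new tool is a sparsity theorem for the lifts of ideal triangulations that are far apart in the curve graph.
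\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least 2 and let $Q$ be a complete hyperbolic 3-manifold diffeomorphic to $S\times\R$. By the Ending Lamination Theorem \cite{M10,BCM}, the manifold $Q$ is determined by its end invariants $\nu^-,\nu^+$. A basic step towards computing its geometry from them is due to Minsky \cite{M00}: if the distance $d_Y(\nu^-,\nu^+)$ between their projections to the curve graph of a subsurface $Y\subset S$ is large, then $\partial Y$ is short in $Q$. Minsky's constants come from compactness arguments and depend on $S$ in an unspecified way.

Viaggi \cite{V} made this theorem effective for non-annular $Y$. He found universal constants $a,b,c$ such that
\begin{equation}\label{eq:viaggi}
\begin{gathered}
d_Y(\nu^-,\nu^+)\ge a|\chi(Y)|^{345}+b\log|\chi(S)|\\
\Longrightarrow\quad \ell_Q(\partial Y)\le\frac{c|\chi(Y)|^{248}}{d_Y(\nu^-,\nu^+)-b\log|\chi(S)|}.
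\end{gathered}
\end{equation}
To our knowledge this is the best bound available. Earlier polynomial estimates of a similar kind are due to Futer and Schleimer \cite{FS} for cusps, and to Aougab, Patel, and Taylor \cite{APT} for electric distances. In this article we determine the correct dependence on both $Y$ and $S$.

Throughout, a \emph{subsurface} is connected, proper and essential, and is neither an annulus nor a pair of pants. We write $\ell_Q(\partial Y)$ for the \emph{sum} of the lengths of the geodesic representatives of the components of $\partial Y$.

\begin{thmA}\label{thm:main}
There is a universal constant $c>0$ with the following property. Let $Q$ be a hyperbolic 3-manifold diffeomorphic to $S\times\R$ with end invariants $\nu^-,\nu^+$. Let $Y\subset S$ be a subsurface that both $\nu^-$ and $\nu^+$ intersect, and suppose that no component of $\partial Y$ is parabolic. Then
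\[
d_Y(\nu^-,\nu^+)\le c\left(\frac{|\chi(Y)|}{\ell_Q(\partial Y)}+\frac{\log|\chi(S)|}{\log|2\chi(Y)|}\right).
\]
In particular, with $b=c/\log2$, whenever $d_Y(\nu^-,\nu^+)>b\log|\chi(S)|$ we have
\[
\ell_Q(\partial Y)\le\frac{c|\chi(Y)|}{d_Y(\nu^-,\nu^+)-b\log|\chi(S)|}.
\]
\end{thmA}

So the exponent $248$ in \eqref{eq:viaggi} becomes $1$, and the term $a|\chi(Y)|^{345}$ disappears from the hypothesis. When $|\chi(S)|$ is bounded by a fixed power of $|2\chi(Y)|$, the additive error is bounded as well. We deduce Theorem \ref{thm:main} from the same inequality for any two curves of moderate length in $Q$ (Theorem \ref{thm:curves}). Neither term can be improved.

\begin{thmA}\label{thm:sharp}
There are constants $c_0,k_0,L_0>0$ such that, for all integers $n\ge2$ and $k\ge k_0$, there are examples $Y\subset S$ and $Q$ with $|\chi(Y)|=n$ of each of the following kinds.
\begin{enumerate}
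\item $|\chi(S)|=2n$, $d_Y(\nu^-,\nu^+)\ge k$, and $\ell_Q(\partial Y)\ge c_0n/k$.
\item $\ell_Q(\partial Y)=n$, $c_0\log|\chi(S)|\le k\log n$, and there are curves $\alpha^-,\alpha^+$ of length at most $L_0$ in $Q$ with $d_Y(\alpha^-,\alpha^+)\ge k$.
\end{enumerate}
\end{thmA}

The second family shows that the dependence on $S$ is a geometric phenomenon, and does not just reflect the ambiguity in the definition of the projection of an end invariant. See also Remark \ref{rmk:bers}.

We point out three limitations. As in \cite{V}, annuli are not treated. The constant $c$ can be computed from the proof, but we do not give a numerical value. Finally, in the range \eqref{eq:viaggi} Viaggi also shows that the geodesic representative of $\partial Y$ is unknotted. We lower the threshold for this conclusion to a multiple of $|\chi(Y)|+\log|\chi(S)|$ only when $Q$ is quasi-Fuchsian (Proposition \ref{pro:unknot}).

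Following \cite{V}, we combine Theorem \ref{thm:main} with work of Minsky and Taylor \cite{MT} to bound the projections over a fibered face. The corresponding bound in \cite[Theorem 2]{V} is a multiple of $|\chi(S)|^{346}/\inj(M)$.

\begin{thmA}\label{thm:fibered}
There is a universal constant $c'>0$ with the following property. Let $S$ and $F$ be fibers of a closed orientable hyperbolic 3-manifold $M$ that lie in the cone over the same fibered face. Let $\nu_F^\pm$ be the invariant laminations of the monodromy of $F$. Then every subsurface $Y\subset F$ satisfies
\[
d_Y(\nu_F^-,\nu_F^+)\le c'|\chi(S)|\left(1+\frac1{\inj(M)}\right).
\]
\end{thmA}

\subsection*{On the proof}
We work directly in $Q$, without drilling or Dehn filling. This is what allows $\partial Y$ to be long. The first ingredient produces two pleated copies of $Y$, bounded by the geodesics $\partial Y$, whose shortest arcs are close to the projections of $\nu^-$ and $\nu^+$ (Theorem \ref{thm:eff}). It is an effective form of the efficiency of pleated surfaces of Thurston \cite{T} and Minsky \cite{M00}, and it uses Viaggi's idea of replacing a compactness argument by recurrence.

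The second ingredient bounds the distance between two such surfaces (Theorem \ref{thm:width}). As in \cite{BB,FS,APT}, we interpolate between them and compare the number of short arcs that appear with a volume. Those papers take one short arc or curve from each surface and use a packing argument, which loses powers of $|\chi(Y)|$. We take a whole triangulation from each surface and replace packing by a topological fact (Theorem \ref{thm:sparse}). If ideal triangulations are pairwise far apart in the curve graph, then $m$ boundary lines of the universal cover of $Y$ span at most $6m$ of their edges \emph{in total}, however many triangulations there are.

\subsection*{Organization of the article}
Sections \ref{sec:surfaces} and \ref{sec:pleated} contain background. Section \ref{sec:sparse} proves the sparsity theorem and is purely two-dimensional. Sections \ref{sec:eff} and \ref{sec:width} establish the two ingredients, and the last three sections prove Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:fibered}. The letter $C$ denotes a universal constant that may change from line to line.

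\section{Curve graphs and hyperbolic surfaces}\label{sec:surfaces}

We need three things from surface geometry: a bound on distance in terms of intersections, the structure of the cut locus, and the fact that arcs of moderate length are close to the shortest arc.

\subsection{Subsurface projections}
Arcs and curves are simple, essential and non-peripheral. An \emph{ideal triangulation} of $Y$ is a maximal family of disjoint non-isotopic arcs. We let $\gamma_Y\subset S$ be the multicurve obtained from $\partial Y$ by keeping one curve in each isotopy class.

The projection $\pi_Y(a)$ of an arc $a\subset Y$ consists of the non-peripheral boundary curves of a regular neighborhood of $a\cup\partial Y$. A curve in $Y$ is its own projection. A curve or lamination on $S$ is projected by projecting the arcs and curves in which it meets $Y$; if there are any, it \emph{cuts} $Y$. We write $d_Y(x,y)$ for the diameter of $\pi_Y(x)\cup\pi_Y(y)$ in the curve graph of $Y$. It satisfies the triangle inequality and is at most $C$ when $x$ and $y$ are disjoint.

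\begin{lem}\label{lem:int}
If $x,y$ are arcs or curves in $Y$ with $i(x,y)\le m$, where $m\ge2$, then
\[
d_Y(x,y)\le C\left(1+\frac{\log m}{\log|2\chi(Y)|}\right).
\]
\end{lem}

\begin{proof}
The projections intersect at most $Cm$ times, so we may assume that $x,y$ are curves. If $|\chi(Y)|\le10$, use the standard logarithmic bound \cite{He}. Otherwise use the following estimate of Bowditch \cite{Bow} (see also \cite{Ao} and \cite[Section 2.1]{MT}): for an integer $j\ge0$, if $2^ji(x,y)\le(|\chi(Y)|-2)^{j+1}$, then $x$ and $y$ are at distance at most $2(j+1)$.
\end{proof}

\subsection{Collars}
Fix a Margulis constant $\mu<1/10$ for dimensions 2 and 3. Thus two elements of the fundamental group of an orientable hyperbolic manifold commute if they both move some point less than $\mu$. A closed geodesic $\kappa$ on a hyperbolic surface is \emph{short} if it is primitive and has length less than $\mu$. Its \emph{collar} is the set of base points of loops homotopic to $\kappa$ of length less than $\mu$.

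By the Collar Lemma, a simple closed geodesic that meets the collar is equal to $\kappa$ or crosses $\kappa$. Each crossing uses a segment of length at least $2$ that is disjoint from the other collars. Doubling shows that, on a surface with geodesic boundary, a simple orthogeodesic meets the collars of the boundary only in its two end segments.

\subsection{The cut locus}\label{subsec:cut}
Let $\sigma$ be a hyperbolic metric on $Y$ with geodesic boundary. From $x\in\partial Y$, follow the perpendicular geodesic for as long as it realizes the distance to $\partial Y$, and let $t(x)$ be its length. Computing the area gives
\begin{equation}\label{eq:area}
\int_{\partial Y}\sinh t(x)\,dx=2\pi|\chi(Y)|.
\end{equation}

The endpoints of these segments form a finite graph, the \emph{cut locus}, onto which $Y$ retracts \cite{BE}. In the universal cover, each edge is equidistant from two boundary lines $p,q$. It is reached from an interval of $p$ and an interval of $q$, and we say that these intervals \emph{face} each other. The reflection in the edge exchanges them and moves a point $x$ by at most $2t(x)$. If $d(p,q)=2h$, and $x\in p$ faces $q$ and lies at distance $s$ from the foot of the common perpendicular, then
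\begin{equation}\label{eq:trig}
\tanh t(x)=\tanh h\cosh s,\qquad \sinh d(x,q)=\sinh 2h\cosh s.
\end{equation}

The common perpendiculars project to pairwise disjoint arcs, the \emph{dual arcs} of $\sigma$. Every shortest orthogeodesic is a dual arc, and each of its halves realizes the distance from its midpoint to $\partial Y$. We denote by $a(\sigma)$ any shortest orthogeodesic.

\begin{lem}\label{lem:moderate}
Let $x$ be a simple orthogeodesic or a simple closed geodesic in the interior of $(Y,\sigma)$. If its length outside the collars of $\partial Y$ is at most $\Lambda$, where $\Lambda\ge2$, then
\[
d_Y(x,a(\sigma))\le C\left(1+\frac{\log\Lambda}{\log|2\chi(Y)|}\right).
\]
\end{lem}

\begin{proof}
Suppose first that the interior of $Y$ contains a short geodesic $\kappa$. Then $i(x,\kappa)\le\Lambda$. Each half of $a(\sigma)$ is minimizing, so it crosses $\kappa$ at most once. Lemma \ref{lem:int} concludes.

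Otherwise, every essential loop based outside the collars of $\partial Y$ has length at least $\mu$. Assume $x\ne a(\sigma)$, so that the two are disjoint inside these collars. Cut the rest of $x$ into at most $2\Lambda/\mu+1$ segments shorter than $\mu/2$. If one of them met a half of $a(\sigma)$ twice, we would obtain a geodesic bigon, hence an essential loop, shorter than $\mu$. So $i(x,a(\sigma))\le C\Lambda$, and Lemma \ref{lem:int} applies again.
\end{proof}

\section{Pleated surfaces}\label{sec:pleated}

In this section $Q$ is quasi-Fuchsian. We identify the circle at infinity of $\tilde S$ with the limit set. See \cite{CEG} for the basic theory of pleated surfaces.

\subsection{Spinning}
Orient each component of $\gamma_Y$ once and for all, and let $\xi_p$ be the forward endpoint of a lift $p$ of such a component. Choose an ideal triangulation of each component of $S-\gamma_Y$, and replace every lifted arc from $p$ to $q$ by the geodesic $[\xi_p,\xi_q]$. Together with $\gamma_Y$, these geodesics define a maximal lamination. It is realized by a pleated surface $f\colon(S,\sigma)\to Q$ in the homotopy class of the inclusion. The lift $\tilde f\colon\HH^2\to\HH^3$ is equivariant, 1-Lipschitz, and isometric on each leaf.

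The metric induced on $Y$ has geodesic boundary and depends only on the triangulation $\tau$ chosen on $Y$. We call it $\sigma_\tau$. It has the following property.

\begin{dfn}[Dominating Metric]
A hyperbolic metric on $Y$ with geodesic boundary is \emph{dominating} if there is a $\pi_1(Y)$-equivariant 1-Lipschitz map $\tilde Y\to\HH^3$ that takes each boundary line $p$ isometrically onto the axis $p^*$ of its stabilizer.
\end{dfn}

\subsection{Interpolation}
The next lemma is a variant of the interpolation of Thurston and Canary \cite{Ca} that avoids cone points.

\begin{lem}\label{lem:path}
Any two metrics $\sigma_\tau,\sigma_{\tau'}$ are joined by a continuous path of dominating metrics.
\end{lem}

\begin{proof}
Ideal triangulations are connected by flips \cite{Ha}, so assume that $\tau,\tau'$ differ by the diagonal of one quadrilateral. In the hyperboloid model, represent the four vertices of a lift of it to $\HH^3$, in cyclic order, by future-pointing null vectors $v_1,\dots,v_4$. Put $\lambda_{ij}=\sqrt{-\langle v_i,v_j\rangle}$. Ptolemy's inequality reads
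\[
\lambda_{13}\lambda_{24}\le\Pi:=\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23}.
\]

For each $s\in[\lambda_{13},\Pi/\lambda_{24}]$ there is an ideal quadrilateral in $\HH^2$, with vertices represented by null vectors $w_i$, whose $\lambda$-lengths are the given ones on the four sides and $s,\Pi/s$ on the diagonals \cite{Pe}. Map each side isometrically to $\HH^3$ by $xw_i+yw_j\mapsto xv_i+yv_j$. Here $x,y>0$, and $-\langle w_i,w_j\rangle\ge-\langle v_i,v_j\rangle$ for all $i,j$. So this map is 1-Lipschitz on the union of the sides. By the hyperbolic Kirszbraun theorem \cite{Va}, it extends to a 1-Lipschitz map of the quadrilateral.

Glue this quadrilateral to the other triangles of $\sigma_\tau$, identifying points on corresponding sides that have the same image in $\HH^3$. In each piece, two points on adjacent sides lie on a horocycle about the common vertex exactly when their images lie on a horosphere about it. Hence the completion adds closed geodesics whose lengths are those of the components of $\partial Y$ in $Q$. The equivariant 1-Lipschitz map extends to the completion, and equality of lengths forces it to take each $p$ isometrically onto $p^*$. The resulting metric depends continuously on $s$, and the extreme values of $s$ give $\sigma_\tau$ and $\sigma_{\tau'}$.
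\end{proof}

\subsection{Thin parts}
The following observation is due to Thurston. The polynomial bound is \cite[Lemma 5.6]{V}.

\begin{lem}\label{lem:thin}
There is $\ep_1\in[|\chi(S)|^{-C},\mu]$ with the following property. Let $f\colon(S,\sigma)\to Q$ be a pleated surface homotopic to the inclusion. If $g\ne1$ moves $\tilde f(x)$ less than $\ep_1$, then $x$ lies in a lift of a collar of $\sigma$, and $g$ stabilizes that lift.
\end{lem}

The last assertion follows from the first. Indeed, a generator of the stabilizer moves $\tilde f(x)$ less than $\mu$, so it commutes with $g$.

\section{Sparsity of distant triangulations}\label{sec:sparse}

Let $G=\pi_1(Y)$ and let $\PP$ be the set of boundary lines of $\tilde Y$. The lifts of the arcs of an ideal triangulation $\tau$ form a graph $\tilde\tau$ with vertex set $\PP$.

\begin{thm}\label{thm:sparse}
There is a universal constant $D$ with the following property. Let $\tau_1,\dots,\tau_N$ be ideal triangulations of $Y$ such that $d_Y(a,b)\ge D$ whenever $a\in\tau_i$, $b\in\tau_j$ and $i\ne j$. Then every finite set $P\subset\PP$ satisfies
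\[
\sum_{i=1}^N\#\{\text{edges of $\tilde\tau_i$ with both endpoints in $P$}\}\le6|P|.
\]
\end{thm}

We will attach to each $p\in\PP$ an arc $\Phi(p)$ that does not depend on any triangulation. Then we charge each edge of $\tilde\tau_i$ to an endpoint $p$ for which $\Phi(p)$ is close to $\tau_i$.

In this section we give the interior of $Y$ an auxiliary complete hyperbolic metric of finite area. Then $\PP$ is the set of parabolic points in $\partial\HH^2$, and arcs are represented by complete geodesics. The \emph{standard horoballs} are those that cover cusp neighborhoods of boundary length $1$. They are disjoint, and a lift of an arc enters only the ones centered at its endpoints. For an open half-plane $V$, we denote by $\partial_\infty V$ its open interval at infinity. A \emph{translate} means a translate under $G$.

\subsection{Lassos}
Fix $o\in\partial\HH^2$ such that the geodesic rays towards $o$ project densely to the unit tangent bundle. No nontrivial element fixes $o$, and these rays cross infinitely many lifts of every arc. For $p\in\PP$, let $r_p$ be the geodesic from $p$ to $o$. The following construction is in the spirit of McShane's gaps \cite{Mc}.

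\begin{dfn}[Lasso]
Let $u_p$ be the initial part of $r_p$ up to the first time at which its projection meets itself, or at which it reaches a standard horoball not centered at $p$. In the first case, let $\Phi(p)$ be the arc that follows the projection of $u_p$ along its tail, around its loop, and back along its tail. Otherwise, let $\Phi(p)$ follow the projection of $u_p$ and then go straight into the cusp.
\end{dfn}

The arc $\Phi(p)$ is simple. It is essential, because $r_p$ cannot cross a translate of itself that also starts at $p$. We record two properties.
\begin{enumerate}
\item[(a)] If $u_p$ meets at most $m$ lifts of an arc $a$, then $i(\Phi(p),a)\le2m$.
\item[(b)] If $g$ is parabolic and fixes an endpoint of a geodesic $\delta$, then $u_p$ crosses at most three of the geodesics $g^k\delta$.
\end{enumerate}
For (b), put the fixed point at $\infty$, with stabilizer generated by $z\mapsto z+1$. If $p=\infty$ there are no crossings. Otherwise $u_p$ stays at height at most $1$, so its horizontal extent is at most $2$.

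\begin{lem}\label{lem:avoid}
Suppose that $r_p$ crosses $g^{-1}r_p$. Let $V$ be an open half-plane such that $\partial_\infty V$ contains $o$ and none of the points $g^{\pm1}p,g^{\pm1}o$. Then $u_p$ is disjoint from $V$.
\end{lem}

\begin{proof}
Let $z=r_p\cap g^{-1}r_p$. The points $z,gz\in r_p$ have the same projection, so $u_p$ ends no later than the second of them. They lie on $g^{-1}r_p$ and $gr_p$, which avoid $V$. Finally, $r_p$ cannot leave $V$ after entering it.
\end{proof}

\subsection{First returns}
Let $\delta$ be a lift of an arc. It bounds open half-planes $U$ and $B$, where $o\in\partial_\infty U$. We say that $B$ lies \emph{behind} $\delta$. Let $g\delta$ be the first translate that separates $\delta$ from $o$; it may share an endpoint with $\delta$. Let $U_1\subset U$ be the half-plane bounded by $g\delta$ with $o\in\partial_\infty U_1$. The element $g$ is unique, and no translate separates $\delta$ from $g\delta$. There are two cases, and in each we \emph{mark} one endpoint of $\delta$.

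\emph{Forward case: $gU=U_1$.} Either $g$ is hyperbolic and its axis crosses $\delta$, or $g$ is parabolic and fixes an endpoint of $\delta$. Let $I$ be the component of $\partial\HH^2-\operatorname{Fix}(g)$ that contains $o$, ordered so that $x<gx$. Exactly one endpoint $e$ of $\delta$ lies in $I$, and we mark it.

\emph{Backward case: $gB=U_1$.} Put $W=g^{-1}B$. Since $B\cap U_1=\emptyset$, we have $W\subset U$. No translate separates $\partial W$ from $\delta$, and $W\neq U_1$ because $g^2\ne1$. Hence $W\cap U_1=\emptyset$. So $\partial_\infty W$ lies between $o$ and one endpoint $e$ of $\delta$, and we mark that endpoint.

\begin{lem}\label{lem:forward}
In the forward case, let $p\in\PP\cap I$ satisfy $g^{-1}e<p\le e$. Suppose that $p=e$, or that $r_p$ crosses at most one translate of $\delta$ before reaching $\delta$. Then $d_Y(\Phi(p),\delta)\le C$.
\end{lem}

\begin{proof}
We have $g^{-1}p<p<g^{-1}o<o$ in $I$, so $r_p$ crosses $g^{-1}r_p$. Choose $m\ge1$ with $g^me<o<g^{m+1}e$. The first translate that separates $g^m\delta$ from $o$ bounds a half-plane $V$ with $o\in\partial_\infty V$. This half-plane is disjoint from $g^{m+1}U$, so $\partial_\infty V\subset(g^me,g^{m+1}e)$. By Lemma \ref{lem:avoid}, $u_p$ avoids $V$. So, with at most two exceptions, the translates met by $u_p$ have the form $g^k\delta$.

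If $u_p$ crosses at most three of these, we conclude by (a) and Lemma \ref{lem:int}. Otherwise $g$ is hyperbolic by (b). Write the consecutive crossing points in the interior of $u_p$ as $g^kx_k$, with $x_k\in\delta$. The subsegments of $u_p$ between them translate to disjoint segments from $x_k\in\delta$ to $gx_{k+1}\in g\delta$. Therefore the sequence $x_k$ is monotone along $\delta$.

Close up the first of these subsegments by the interval of $\delta$ between its two endpoints. This gives a simple closed curve $\kappa$ on $Y$. It represents $g$, so it is non-peripheral, and $i(\kappa,\delta)\le1$. By monotonicity, the projection of $u_p$ meets the closing interval a bounded number of times. Hence $i(\kappa,\Phi(p))\le C$, and Lemma \ref{lem:int} concludes.
\end{proof}

\begin{lem}\label{lem:marked}
The marked endpoint $e$ of any lift $\delta$ of an arc satisfies $d_Y(\Phi(e),\delta)\le C$.
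\end{lem}

\begin{proof}
The forward case is Lemma \ref{lem:forward}. In the backward case $g$ does not fix $e$, since otherwise $B$ and $gB$ would be nested. So $g^{-1}e$, which is an endpoint of $\partial W$, lies strictly between $e$ and $o$. On the other hand $g^{-1}o\in\partial_\infty B$. Thus $r_e$ crosses $g^{-1}r_e$. None of $g^{\pm1}e,g^{\pm1}o$ lies in $\partial_\infty U_1$, so $u_e$ avoids $U_1$ by Lemma \ref{lem:avoid}. Hence $u_e$ crosses no translate of $\delta$, and we conclude by (a).
\end{proof}

\subsection{Stars}
Fix a large universal constant $D_1$. Given an ideal triangulation $\tau$, call $p\in\PP$ \emph{close} to $\tau$ if $d_Y(\Phi(p),a)\le D_1$ for some $a\in\tau$, and \emph{far} otherwise. By Lemma \ref{lem:marked}, every edge of $\tilde\tau$ has a close endpoint. It remains to limit the number of edges charged to one vertex.

\begin{lem}\label{lem:star}
Every vertex $q$ of $\tilde\tau$ has at most four far neighbors.
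\end{lem}

\begin{proof}
Put $q=\infty$, with stabilizer generated by $z\mapsto z+1$. By symmetry, it suffices to exclude three far neighbors to the left of $o$. So suppose that $p<p'<o$ are far neighbors and that $q$ has a further neighbor in $(p',o)$. Let $\delta=[p,q]$ and $\delta'=[p',q]$. By Lemma \ref{lem:marked}, the marked endpoint of both is $q$.

\emph{Step 1: no translate of $\delta$ is a vertical line between $p$ and $o$.} Otherwise the first return $g\delta$ is vertical. In the forward case $g$ maps the right side of $\delta$ to the right side of $g\delta$. Since it preserves orientation, it fixes $q$, and $p$ is marked. In the backward case $gp=q$, so $p$ is an endpoint of $\partial W$ and is again marked. Both are contradictions. In particular $o<p+1$.

\emph{Step 2: some translate of $\delta'$ is a vertical line strictly between $p$ and $p'$.} Suppose not. Go up $\delta$, across a high horocycle, and down $\delta'$. By Step 1 and our assumption, this path projects to a simple arc, which can be made disjoint from the projection of $\delta$. Applying Lemma \ref{lem:marked} to $[p,p']$ shows that $p$ or $p'$ is close, a contradiction.

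Let $h\delta'=[p'',q]$ be such a translate. Since $p'-p<1$, it is unique and $h$ does not fix $q$. Thus $hp'=q$. Let $\Delta$ be the ideal triangle with vertices $p,p',q$. The edges of $\tilde\tau$ that meet its interior are vertical, so $h\delta'$ is the only translate of $\delta'$ that does. From now on $g,I,U_1,B,W$ refer to the first return of $\delta'$.

\emph{Step 3: the forward case.} Both $g^{-1}\delta'$ and $h\delta'$ lie behind $\delta'$, and no translate separates either of them from $\delta'$. They are distinct, since otherwise $h=g^{-1}$ would map the right side of $\delta'$ to the right side of $h\delta'$ and would fix $q$. It follows that the endpoints of $g^{-1}\delta'$ lie in $[p'',p']$. Hence $p$ lies in the interval of $I$ between $g^{-1}q$ and $q$. Before reaching $\delta'$, the ray $r_p$ stays in $\Delta$ and crosses only $h\delta'$. By Lemma \ref{lem:forward}, $p$ is close, a contradiction.

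\emph{Step 4: the backward case.} As real intervals, $\partial_\infty W\subset(o,\infty)$ and $\partial_\infty B=(-\infty,p')$. So $g^{-1}p>o$ and $g^{-1}o<p'$.

Suppose first that $g^{-1}o>p$. Then $r_p$ crosses $g^{-1}r_p$. Let $V_0$ be the half-plane below $[p,p']$ and put $V=gV_0\subset U_1$. The point $gp$ is an endpoint of $\partial V$, and $g^{-1}p,g^{\pm1}o$ lie outside $\partial_\infty U_1$. By Lemma \ref{lem:avoid}, $u_p$ avoids $V$. Before entering $V$, the ray $r_p$ crosses $h\delta',\delta',g\delta'$ and then stays in $g\Delta$. So $u_p$ meets at most four translates of $\delta'$, and $p$ is close by (a).

Suppose next that $g^{-1}o<p$. Recall that $q$ has a neighbor in $(p',o)$. This has two consequences. First, $g\delta'$ cannot end at $p'$, so $g^{-1}p'\ne q$, and $g^{-1}p'$ is a real number greater than $o$. Second, $r_{p'}$ starts in the triangle of $\tilde\tau$ to the right of $\delta'$. So the vertical line $hr_{p'}$ starts in a triangle adjacent to $h\delta'$, and $p<ho<p'$.

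It follows that $g^{-1}r_{p'}$ crosses $hr_{p'}$ at a point of $\Delta$. Before this point, $hr_{p'}$ crosses no translate of $\delta'$, and $g^{-1}r_{p'}$ crosses at most $\delta'$ and $h\delta'$. So $u_{p'}$ meets at most two translates of $\delta'$, and $p'$ is close. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Take $D>2D_1$. Then the sets $P_i=\{p\in P: p\text{ is close to }\tau_i\}$ are disjoint. The graph $\tilde\tau_i$ is outerplanar, so at most $2|P_i|$ of its edges have both endpoints in $P_i$. Every other edge with both endpoints in $P$ joins a point of $P_i$ to a far neighbor. By Lemma \ref{lem:star} there are at most $4|P_i|$ of these. Summing over $i$ gives the theorem.
\end{proof}

\section{Effective efficiency}\label{sec:eff}

This section proves the first ingredient. It is the analog of \cite[Theorem 5.1]{V}, in which $\partial Y$ is parabolic, for a boundary of arbitrary length.

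\begin{thm}\label{thm:eff}
Let $Q$ be quasi-Fuchsian, and let $\alpha$ be a curve that cuts $Y$ and has $\ell_Q(\alpha)\le L$. Then there is an ideal triangulation $\tau$ of $Y$ such that
\[
d_Y(\alpha,a(\sigma_\tau))\le C\,\frac{\log(|\chi(S)|+L)}{\log|2\chi(Y)|}.
\]
\end{thm}

\subsection{Parallel leaves}
We start with a polynomial substitute for Thurston's uniform injectivity.

\begin{lem}\label{lem:ui}
There are $\ep\ge|\chi(S)|^{-C}$ and $T\le|\chi(S)|^C$ with the following property. Let $f\colon(S,\sigma)\to Q$ be a pleated surface homotopic to the inclusion. Let $u,v\colon[0,T]\to\HH^2$ be unit speed segments of leaves such that $d(\tilde fu(t),\tilde fv(t))\le\ep$ for all $t$. Then, for some $t$, either $d(u(t),v(t))\le4T^2$, or $u(t)$ and $v(t)$ lie in the same lift of a collar.
\end{lem}

\begin{proof}
Take $\ep=\ep_1/100$. If some $g\ne1$ moves some $\tilde fu(t)$ less than $\ep_1/2$, then it moves $\tilde fv(t)$ less than $\ep_1$. Lemma \ref{lem:thin} then gives the second alternative. So assume that this does not happen. Then $u$ and $v$ project to the part of $S$ where the injectivity radius is at least $\ep_1/8$.

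Cover the unit tangent bundle of that part by $m\le C|\chi(S)|/\ep^3$ sets, so small that the geodesics defined by two vectors in one set stay $\ep$-close for unit time. Put $T=10m^2+1$. Among the times $0,10,\dots,10m^2$ there are two, $t<t'$, at which both $u$ and $v$ return to the same sets. So there are $g,g'\in\pi_1(S)$ with
\[
d(gu(t+s),u(t'+s))\le\ep\quad(0\le s\le1),\qquad d(g'v(t),v(t'))\le\ep.
\]
For $y=\tilde fu(t)$ we get $d(gy,g'y)\le4\ep$, and therefore $g=g'$.

Since $\tilde fu$ is a geodesic, the broken geodesic through the points $g^jy$ has sides of length at least $9$ and obtuse angles. So $g$ has translation length at least $1$ in $\HH^3$, and hence also in $\HH^2$. It moves $u(t)$ and $v(t)$ by at most $T$, so both points lie within $T$ of its axis in $\HH^2$. Thus $d(v(t),g^ju(t))\le3T$ for some $j$. Applying $\tilde f$ gives $|j|\le d(y,g^jy)\le3T+1$. Therefore $d(u(t),v(t))\le3T+(3T+1)T\le4T^2$.
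\end{proof}

\subsection{Proof of Theorem \ref{thm:eff}}
Suppose first that $\alpha\subset Y$. Apply higher and higher powers of the Dehn twist about $\alpha$ to a fixed triangulation of $Y$. A subsequence of the resulting spun laminations converges to a lamination containing $\alpha$. By the compactness of marked pleated surfaces \cite[Section I.5.2]{CEG}, a further subsequence of the pleated surfaces converges to one that realizes $\alpha$. So $\ell_{\sigma_\tau}(\alpha)\le L+1$ for some $\tau$, and Lemma \ref{lem:moderate} concludes.

From now on let $k=i(\alpha,\gamma_Y)>0$. Triangulate the components of $S-\gamma_Y$ using, among others, all the arcs of $\alpha-\gamma_Y$. Let $\tau$ be the triangulation of $Y$ and let $f\colon(S,\sigma)\to Q$ be the pleated surface. A lift of $\alpha$ crosses a sequence $(p_j)_{j\in\mathbb Z}$ of lifts of $\gamma_Y$. Write $\xi_j=\xi_{p_j}$. The geodesics $\lambda_j=[\xi_j,\xi_{j+1}]$ are leaves, and $\lambda_j$ lies between $p_j$ and $p_{j+1}$.

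\subsubsection*{The crown}
Let $\eta$ be a fixed point of $\alpha$. Glue the ideal triangles $(\xi_j,\xi_{j+1},\eta)$ of $\HH^3$ along the sides $[\xi_j,\eta]$, take the quotient by $\alpha$, and complete. We obtain a hyperbolic annulus $A$ with $k$ spikes. It is bounded by $k$ complete geodesics, its \emph{sides}, and by a closed geodesic of length $\ell_Q(\alpha)$. The natural map $\tilde A\to\HH^3$ is 1-Lipschitz. We identify the lifts of the sides with the $\lambda_j$, on which this map agrees with $\tilde f$.

The cut locus of $A$ is homotopy equivalent to a circle. It has $k$ unbounded edges, and its vertices have valence at least $3$. So it has at most $2k$ edges, and it divides $\partial A$ into at most $4k$ intervals. At least $k/2$ sides correspond to arcs of $Y$. Hence one of these, say $\lambda_0$, is divided into at most $8$ intervals.

The intervals of $\lambda_0$ that face the closed geodesic have total length at most $L$. Each other interval faces some $\lambda_j$ with $j\ne0$. Its points with $t(x)\le\ep/2$ form a subinterval, which stays $\ep$-close in $\HH^3$ to its mirror image in $\lambda_j$. Its remaining points have measure at most $4\pi/\ep$, because the perpendiculars from them lie in the convex hull of two lines, which has area at most $2\pi$.

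\subsubsection*{The middle of $\lambda_0$}
For $i=0,1$, let $N_i$ be the lifted collar around $p_i$ if $p_i$ covers a short geodesic, and let $N_i=p_i$ otherwise. The distance from $N_i$ is monotone along $\lambda_0$, since $\lambda_0$ is asymptotic to $p_i$. So the points of $\lambda_0$ at distance more than $4T^2$ from $N_0\cup N_1$ form a bounded interval $\lambda^\circ$, possibly empty.

We claim that no segment $u\subset\lambda^\circ$ of length $T$ stays $\ep$-close in $\HH^3$ to a segment $v\subset\lambda_j$ with $j\ne0$. Suppose that one does. For $i=0$ or $i=1$, the line $p_i$ separates $u$ from $v$. This rules out the first alternative of Lemma \ref{lem:ui}. So $u(t)$ and $v(t)$ lie in a common lifted collar, which meets $p_i$ by convexity.

The core of this collar is not $p_i$, because $u(t)\notin N_i$. Hence $p_i$ crosses the core. No lift of $\gamma_Y$ separates $u(t)$ from $p_i$, so $u(t)$ lies between $p_i$ and $gp_i$ for a suitable generator $g$ of the stabilizer of the collar. Then $p_i$ separates $u(t)$ from $g^{-1}u(t)$, which gives $d(u(t),p_i)<\mu$. This contradiction proves the claim.

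\subsubsection*{Conclusion}
By the claim, $\lambda^\circ$ has length at most $8(T+4\pi/\ep)+L$. Therefore
\[
d(N_0,N_1)\le8T^2+8(T+4\pi/\ep)+L\le|\chi(S)|^C+L.
\]
The common perpendicular of $p_0$ and $p_1$ projects to a simple orthogeodesic of $(Y,\sigma_\tau)$ that is isotopic to an arc of $\alpha\cap Y$. Its length outside the collars of $\partial Y$ is $d(N_0,N_1)$. Lemma \ref{lem:moderate} now gives the theorem, since $\log|\chi(S)|/\log|2\chi(Y)|\ge1/2$. \qed

\section{Sharp width}\label{sec:width}

We now prove the second ingredient, which does not involve the topology of $S$.

\begin{thm}\label{thm:width}
Let $Q$ be quasi-Fuchsian. Any two ideal triangulations $\tau,\tau'$ of $Y$ satisfy
\[
d_Y(a(\sigma_\tau),a(\sigma_{\tau'}))\le C\left(1+\frac{|\chi(Y)|}{\ell_Q(\partial Y)}\right).
\]
\end{thm}

Put $\ell=\ell_Q(\partial Y)$ and define $r_0$ by
\[
\sinh r_0=\frac{4\pi|\chi(Y)|}{\ell}.
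\]
Set $r=3r_0$ if $r_0\le1$, and $r=r_0+3$ otherwise. In both cases $\sinh r\le24\sinh r_0$. For $p\in\PP$, let $\mathbb T_p\subset\HH^3$ be the closed $r$-neighborhood of the axis $p^*$. For an arc $a$ with a lift joining $p$ to $q$, put
\[
V(a)=\vol(\mathbb T_p\cap\mathbb T_q).
\]
The radius is chosen so that every dominating metric forces these tubes to overlap substantially.

\begin{lem}\label{lem:overlap}
The dual arcs of a dominating metric satisfy
\[
\sum_aV(a)\ge\frac\ell4\min\{\sinh r_0,\sinh^2r_0\}.
\]
\end{lem}

\begin{proof}
The boundary has length $\ell$. By \eqref{eq:area}, its points with $t(x)\le r_0$ have measure at least $\ell/2$. For a dual arc $a$ lifting to an arc from $p$ to $q$, let $J\subset p$ be the interval of points that face $q$ and have $t(x)\le r_0$. Let $w_a$ be its length. Each arc accounts for two intervals of this length, so $\sum_aw_a\ge\ell/4$. It suffices to prove that $V(a)\ge w_a\min\{\sinh r_0,\sinh^2r_0\}$ when $w_a>0$.

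Let $f$ be the equivariant 1-Lipschitz map, and let $2h=d(p,q)$, so that $h\le r_0$. The solid cylinder $Z$ of radius $r_0$ about the segment $f(J)\subset p^*$ has volume $\pi w_a\sinh^2r_0$. By \eqref{eq:trig}, the points of $J$ satisfy $\cosh s\le\coth h$. There are three cases.

If $r_0\le1$, every point of $J$ is within $2r_0$ of $q$. So $Z\subset\mathbb T_p\cap\mathbb T_q$.

If $r_0>1$ and $h\le1$, then \eqref{eq:trig} gives $\sinh d(x,q)\le2\cosh^2h<\sinh3$ for $x\in J$. Again $Z\subset\mathbb T_p\cap\mathbb T_q$.

If $h>1$, then $\sinh s\le1/\sinh h$ on $J$. So $w_a\le2/\sinh h$, and $w_a\sinh r_0\le3e^{r_0-h}$. The image under $f$ of the midpoint of the common perpendicular is within $h$ of both $p^*$ and $q^*$. Hence $\mathbb T_p\cap\mathbb T_q$ contains a ball of radius $r_0-h+3$, whose volume exceeds $3e^{r_0-h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Let $d$ be the distance to be bounded. Join $\sigma_\tau$ to $\sigma_{\tau'}$ by a path of dominating metrics, using Lemma \ref{lem:path}. If $\sigma'$ is close enough to $\sigma$, every shortest orthogeodesic of $\sigma'$ is also shortest for $\sigma$. So the distance $d_Y(a(\sigma_\tau),a(\sigma))$ has uniformly bounded jumps along the path.

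We can therefore choose $N\ge d/C-1$ metrics on the path for which these distances differ pairwise by at least $D+C$. Extend their dual arcs to ideal triangulations $\tau_1,\dots,\tau_N$. These satisfy the hypothesis of Theorem \ref{thm:sparse}.

For $x\in\HH^3$, the set $P(x)=\{p\in\PP:x\in\mathbb T_p\}$ is finite by discreteness. Let $E_i(x)$ be the number of edges of $\tilde\tau_i$ with both endpoints in $P(x)$. These functions are invariant under $G=\pi_1(Y)$, which acts freely and properly discontinuously on $\HH^3$. The stabilizer of a vertex is generated by a boundary curve, and the stabilizer of an edge is trivial. Unfolding the integrals gives
\[
\int_{\HH^3/G}|P(x)|\,dx=\pi\ell\sinh^2r,\qquad\int_{\HH^3/G}E_i(x)\,dx=\sum_{a\in\tau_i}V(a).
\]
Theorem \ref{thm:sparse} says that $\sum_iE_i(x)\le6|P(x)|$. Integrating and using Lemma \ref{lem:overlap}, we get
\[
\frac{N\ell}4\min\{\sinh r_0,\sinh^2r_0\}\le6\pi\ell\sinh^2r\le C\ell\sinh^2r_0.
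\]
Thus $N\le C\max\{1,\sinh r_0\}\le C(1+|\chi(Y)|/\ell)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Curves of moderate length}
The two ingredients combine as follows. Parabolic curves are assigned length $0$.

\begin{thm}\label{thm:curves}
Let $Q$ be any hyperbolic 3-manifold diffeomorphic to $S\times\R$, and let $Y$ be a subsurface with $\ell_Q(\partial Y)>0$. If $\alpha^-,\alpha^+$ are curves that cut $Y$ and have length at most $L$ in $Q$, then
\[
d_Y(\alpha^-,\alpha^+)\le C\left(\frac{|\chi(Y)|}{\ell_Q(\partial Y)}+\frac{\log(|\chi(S)|+L)}{\log|2\chi(Y)|}\right).
\]
\end{thm}

\begin{proof}
If $Q$ is quasi-Fuchsian, apply Theorem \ref{thm:eff} to $\alpha^-$ and $\alpha^+$, and then Theorem \ref{thm:width} to the two resulting triangulations. In general, the Density Theorem \cite{BCM,NS,Oh} says that $Q$ is an algebraic limit of quasi-Fuchsian manifolds. Lengths of curves are continuous under algebraic convergence, so the inequality passes to the limit.
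\end{proof}

\subsection{End invariants}
We use the conventions of \cite[Section 7]{V}. Each $\nu^\pm$ is regarded as a lamination. It consists of the parabolic curves, the ending laminations, and a \emph{Bers decomposition} of each component of the conformal boundary on that side, meaning any pants decomposition by curves of length at most $2\pi|\chi(S)|$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We choose curves $\alpha^\pm$ as in \cite[Lemma 7.3]{V}. If a closed leaf of $\nu^+$ cuts $Y$, call it $\alpha^+$. It is parabolic or has length at most $4\pi|\chi(S)|$ in $Q$, by the Ahlfors--Bers inequality.

Otherwise an ending lamination in $\nu^+$ crosses $\partial Y$. By the work of Thurston and Bonahon \cite{Bo}, it is contained in a Hausdorff limit of curves of length at most $4\pi|\chi(S)|$ in $Q$. A curve $\alpha^+$ far along this sequence shares an arc class in $Y$ with $\nu^+$.

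In both cases $d_Y(\alpha^+,\nu^+)\le C$. Choose $\alpha^-$ in the same way, and apply Theorem \ref{thm:curves} with $L=4\pi|\chi(S)|$.
\end{proof}

\subsection{Unknottedness}

\begin{pro}\label{pro:unknot}
There is a universal constant $c''$ such that, if $Q$ is quasi-Fuchsian and $d_Y(\nu^-,\nu^+)\ge c''(|\chi(Y)|+\log|\chi(S)|)$, then $\gamma_Y\times\{0\}$ is isotopic to a geodesic link in $Q$.
\end{pro}

\begin{proof}
Write $Q=Q(X^-,X^+)$ in terms of its conformal boundary. Let $X^+_s$ be obtained from $X^+$ by a Fenchel--Nielsen twist of length $s$ along each component of $\gamma_Y$, and put $Q_s=Q(X^-,X_s^+)$. The metric on $Y$ does not depend on $s$. By Lemma \ref{lem:moderate}, the projections to $Y$ of the Bers decompositions of all the $X^+_s$ lie within $C\log|\chi(S)|$ of one another.

So, if $c''$ is large, Theorem \ref{thm:main} gives $\ell_{Q_s}(\partial Y)<\mu$ for all $s\ge0$. By the Margulis Lemma, the geodesic representatives of the components of $\gamma_Y$ are simple and disjoint. They vary continuously with $s$, so their link type is constant.

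As $s\to\infty$, the annular projection distances at the components of $\gamma_Y$ tend to infinity. Hence their lengths tend to $0$ by \cite{M00}. By Otal's theorem \cite{Ot}, sufficiently short geodesics are simultaneously isotopic into level surfaces.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\subsection{The subsurface}
Let $S_0$ have genus $2$, and let a curve $\gamma_0$ split it into one-holed tori $Y_0$ and $Z_0$. Choose curves $\beta_1,\beta_2\subset Y_0$ that meet once. Let $S\to S_0$ be the cyclic cover of degree $n$ defined by sending $\beta_1,\beta_2$ to $1$ and $H_1(Z_0)$ to $0$. The preimage $Y$ of $Y_0$ is an $n$-holed torus. The preimages $\tilde\beta_1,\tilde\beta_2$ are connected and fill $Y$.

By \cite[Section 3]{AT}, which builds on work of Mangahas \cite{Ma}, there is a universal integer $m_0$ such that the product of Dehn twists $\psi=\tw_{\tilde\beta_1}^{m_0}\tw_{\tilde\beta_2}^{-m_0}$ satisfies
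\begin{equation}\label{eq:psi}
d_Y(x,\psi^jx)\ge j
\end{equation}
for every curve $x\subset Y$ and every $j\ge1$. The map $\psi$ covers $\phi=\tw_{\beta_1}^{nm_0}\tw_{\beta_2}^{-nm_0}$.

\subsection{The first term}
Fix a hyperbolic metric $X$ on $S_0$. Let $Q_0=Q(X,\phi^{2k}X)$, and let $Q$ be its cover corresponding to $S$. The curve $\tilde\beta_1$ and the Bers curves have length at most $Cn$ in the lift of $X$. By Lemma \ref{lem:moderate} and \eqref{eq:psi},
\[
d_Y(\nu^-,\nu^+)\ge2k-C\ge k.
\]

We now estimate the projections of the end invariants of $Q_0$ to the domains bounded by $\gamma_0$. The distance in $Z_0$ is bounded. A power of $\tw_{\beta_i}$ fixes $\beta_i$, and also fixes a curve that crosses $\gamma_0$ and does not depend on $n$. So the distances in $Y_0$ and in the annulus about $\gamma_0$ are at most $Ck$. The distance in $Y_0$ is at least $k/C$, because disjoint arcs lift to disjoint arcs.

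We use the Length Bound Theorem of \cite{BCM}, together with \cite[Theorem 9.1]{M10}, in the fixed genus $2$. Suppose that a curve is sufficiently short in the manifold and has length bounded above and below on the conformal boundary. These results say that, if $\lambda$ is its complex length, then $2\pi i/\lambda$ is at bounded hyperbolic distance from a point $\omega$ of the upper half-plane. Here $|\operatorname{Re}\omega|$ is the annular projection distance, and $\operatorname{Im}\omega$ is $1$ plus the sum of the large projection distances in the non-annular subsurfaces having the curve as a boundary component.

In our case $\operatorname{Im}\omega$ and $|\omega|$ are both comparable to $k$. So $\ell_{Q_0}(\gamma_0)=\operatorname{Re}\lambda\ge c_0/k$ for a constant $c_0$ independent of $n$ and $k$. If $\gamma_0$ is not sufficiently short, this bound is immediate. Since $\ell_Q(\partial Y)=n\,\ell_{Q_0}(\gamma_0)$, part (1) follows.

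\subsection{The second term}
We keep $Y$ and $\psi$, and build a new closed surface $S$ from a necklace of reflections. Give $Y_0$ a fixed hyperbolic metric with geodesic boundary of length $1$, and lift it to $Y$. Let $\Gamma$ be the resulting Fuchsian group and let $\hat Y=\HH^2/\Gamma$.

Let $e_0\subset Y$ be a lift of a fixed orthogeodesic arc of $Y_0$. Let $\alpha^-\subset Y$ be a lift of the curve $\beta_1\beta_2^{-1}$. It has bounded length, and $d_Y(\alpha^-,e_0)\le C$. Represent $\psi$ by a diffeomorphism that is the identity on a fixed neighborhood of $\partial Y$, such that the first two derivatives of $\psi^{\pm1}$ are bounded by $n^C$. For some $\delta\ge n^{-Ck}$, the smooth arc $e=\psi^{2k}(e_0)$ has length at most $1/\delta$ and normal injectivity radius at least $10\delta$.

Push a finger of width $\delta$ from $\partial Y$ along $e$, stopping at distance $\delta$ from the other end of $e$. After smoothing, we obtain a multicurve in $\hat Y$ that is isotopic to $\partial Y$ and has normal injectivity radius at least $\delta/C$. In each component, inscribe an equilateral polygon with an even number of sides. We take the side length $s$ to be comparable to $\delta$ and small relative to this radius; varying $s$ continuously makes the polygon close up.

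Center a disk of radius $\rho$ at each vertex, where $\cosh^2\rho=\cosh s$. Then consecutive disks meet orthogonally. All other pairs have disjoint closures, since $\rho$ is close to $s/\sqrt2$. The number $m$ of disks is at most $n^{Ck}$.

Regard $\HH^2$ as a half-plane in $\partial\HH^3$, so that the disks lift to round disks. Remove from $\HH^3/\Gamma$ the half-spaces that they bound. The result is a hyperbolic manifold with totally geodesic faces meeting at right angles. It is diffeomorphic to $Y'\times\R$, where $Y'$ is a copy of $Y$ with $m$ corners. Color the faces alternately, and double first along one color and then along the other. We get a complete hyperbolic manifold $Q\cong S\times\R$, where $S$ consists of four copies of $Y'$. So $|\chi(S)|=4n+m\le n^{Ck}$.

The subgroup $\pi_1(Y)$ acts as $\Gamma$. Hence $\ell_Q(\partial Y)=n$, and $\alpha^-$ has bounded length in $Q$. Choose a disk at the tip of the finger and a disk of the same color near the far end of $e$. Their radii and the distance between them are all comparable to $\delta$. So the product of the two reflections has bounded translation length. It is represented by the double of the arc of $Y'$ that joins these disks across the gap. This double is a simple closed curve $\alpha^+\subset S$ that meets $Y$ in a single arc, isotopic to $e$. By \eqref{eq:psi}, $d_Y(\alpha^-,\alpha^+)\ge2k-C\ge k$, which proves part (2). \qed

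\begin{remark}\label{rmk:bers}
With our convention for end invariants, the second term of Theorem \ref{thm:main} is also needed for a simpler reason. The lifts of $\beta_1\beta_2^{-1}$ form a pants decomposition of $Y$ of bounded length. Attach pants with bounded cuffs to obtain a closed hyperbolic surface with $|\chi(S)|$ equal to about $n^{Ck}$. The resulting pants decomposition and its image under $\psi^k$ are then both Bers decompositions. Using one for each end of the Fuchsian manifold gives $d_Y(\nu^-,\nu^+)\ge k$ and $\ell_Q(\partial Y)=n$.
\end{remark}

\section{Proof of Theorem \ref{thm:fibered}}

We use the dichotomy of Minsky and Taylor \cite[Theorem 1.2]{MT}. It is stated for the arc and curve graph, whose distances agree with ours up to universal multiplicative and additive constants. It says that either the projection distance in $Y$ is at most $135|\chi(S)|+240$, or $Y$ is homotopic in $M$ to an embedded subsurface $W\subset S$ with the same projection distance.

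In the first case we are done. In the second case, apply Theorem \ref{thm:main} to $W$ and to the infinite cyclic cover of $M$ associated with $S$. Its end invariants are $\nu_S^\pm$, and the length of $\partial W$ is at least $2\inj(M)$. Therefore
\[
d_Y(\nu_F^-,\nu_F^+)\le C\left(\frac{|\chi(S)|}{\inj(M)}+\log|\chi(S)|\right),
\]
which proves the theorem. \qed

\end{document}
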